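\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{booktabs}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\Zh}{\hat{\mathbb Z}}
\newcommand{\cont}{\mathfrak c}
\newcommand{\up}{{\uparrow}}
\newcommand{\IMP}{\Rightarrow}
\newcommand{\IFF}{\Leftrightarrow}
\newcommand{\sequiv}[1]{\mathrel{\equiv^{\mathrm s}_{#1}}}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{utheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
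\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Symmetry and universality of weak congruences in $\beta\mathbb Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{congruence, self-divisible ultrafilters, profinite integers, universal relations}
\subjclass[2020]{Primary: 54D80, 11A07. Secondary: 03E05, 20E18}

\begin{document}
\begin{abstract}
We prove that \v Sobot's weak congruence $\equiv_w$ on $\beta\Z$ is symmetric only when it is an equivalence relation, that is, only when $w$ is self-divisible. This solves a problem of Di Nasso, Luperi Baglini, Mennuni, Pierobon and Ragosta. For all other $w$, we show that every reflexive relation on at most continuum many points embeds in $\equiv_w$, and that this bound is optimal. We also compute the quotient of $(\beta\Z,\oplus)$ by the strong congruence $\sequiv w$ for an arbitrary $w$.
\end{abstract}
\maketitle

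In~\cite{Sob21}, \v Sobot proposed two ways of reducing ultrafilters modulo an ultrafilter $w$: the \emph{weak congruence} $\equiv_w$ and the \emph{strong congruence} $\sequiv w$. The second is always an equivalence relation, and he asked whether the first one is. Di Nasso, Luperi Baglini, Mennuni, Pierobon and Ragosta~\cite{DLMPR} showed that this happens exactly when $w$ is \emph{self-divisible}, meaning that $\{n: n\Z\in w\}\in w$. By their main theorem, these are also the $w$ for which the two congruences agree, and those for which $(\beta\Z,\oplus)/\mathord{\sequiv w}$ is isomorphic to the profinite group
\[
G_w\coloneqq\prod_{p\in\PP}\Z_p/p^{\phi_w(p)}\Z_p,\qquad\text{where }\phi_w(p)\coloneqq\sup\{k\ge 0: p^k\Z\in w\}\text{ and }p^\infty\coloneqq0.
\]
Self-divisibility has since been characterised through patterns~\cite{Sob23} and through quotients of ultrafilters~\cite{SP}, generalised to other relations~\cite{GL}, and used in Ramsey theory~\cite{DLMRV}.

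Much less is known about the two congruences when $w$ is not self-divisible. In this case $\equiv_w$ is reflexive and not transitive. For certain $w$ it is not symmetric either~\cite[Corollary~2.6]{DLMPR}, and~\cite[Problem~7.1]{DLMPR} asks whether it can ever be symmetric without being transitive.\footnote{We use the numbering of the arXiv version of~\cite{DLMPR}. In the journal version, section numbers are larger by one.} To our knowledge, this problem has remained open. We show that the answer is negative, as a special case of a dichotomy: either $\equiv_w$ is an equivalence relation, or it contains an induced copy of every reflexive relation on at most $\cont=2^{\aleph_0}$ points. We also determine the quotient by $\sequiv w$ in all the cases not covered by~\cite{DLMPR}.

\begin{utheorem}[Theorems~\ref{thm:sym}, \ref{thm:dich} and~\ref{thm:quot}]
Let $w\in\beta\Z\setminus\{0\}$. Each of the conditions below holds if and only if $w$ is self-divisible.
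\begin{enumerate}
\item\label{m:sym} The relation $\equiv_w$ is symmetric.
\item The relation $\equiv_w$ is invariant on at least one side under at least one of $\oplus$, $\odot$.
\item The relation $\equiv_w$ is closed in $\beta\Z\times\beta\Z$.
\item The set $\{u: u\equiv_w0\}$ is closed under $\oplus$.
\item\label{m:res} The residues of $u$ modulo the natural numbers determine whether $u\equiv_w0$.
\item\label{m:univ} Some reflexive relation on at most $\cont$ points does not embed in $\equiv_w$.
\item The group $(\beta\Z,\oplus)/\mathord{\sequiv w}$ has no nonzero divisible subgroup.
\end{enumerate}
If $w$ is not self-divisible, then $(\beta\Z,\oplus)/\mathord{\sequiv w}\cong G_w\times\mathbb R$.
\end{utheorem}

The cardinal in~\eqref{m:univ} is the best possible. Beyond it, we describe exactly which relations embed in $\equiv_w$ for \emph{every} non-self-divisible $w$ (Theorem~\ref{thm:every}), and which ones do so for \emph{some} $w$ (Theorem~\ref{thm:some}).

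Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:sieve} we develop our main tool, an elementary sieve that produces ultrafilters with prescribed congruences and incongruences. We apply it to conditions~\eqref{m:sym} to~\eqref{m:res} in Section~\ref{sec:sym}, and to embeddings in Section~\ref{sec:univ}. The quotients are computed in Section~\ref{sec:quot}, and Section~\ref{sec:final} records what we leave undecided.

\section{Preliminaries}\label{sec:prelim}
We write $\N=\{1,2,\ldots\}$, denote the set of primes by $\PP$, and regard $\Z$ and $\beta\N$ as subsets of $\beta\Z$. For $u\in\beta\Z$, the expression $\forall^un\;\Phi(n)$ stands for $\{n:\Phi(n)\}\in u$. Thus $A\in u\oplus v$ iff $\forall^um\,\forall^vn\;m+n\in A$, and $\ominus$, $\odot$ are obtained in the same way from $m-n$ and $mn$. For $B\subseteq\Z$, put $B\up\coloneqq\bigcup_{d\in B}d\Z$.

Let $\Zh=\prod_{p\in\PP}\Z_p$ be the ring of profinite integers. The $p$-component of $x\in\Zh$ is denoted by $x(p)$, its valuation by $\nu_p(x)$, and $D(x)\coloneqq\{n\in\N:n\mid x\}$. The inclusion $\Z\to\Zh$ extends to a continuous surjection $\pi\colon\beta\Z\to\Zh$, which records the residues of an ultrafilter and turns $\oplus,\ominus,\odot$ into the ring operations. Since both spaces are compact Hausdorff, $\pi$ is a quotient map. We set $D(u)\coloneqq D(\pi(u))=\{n\in\N:n\Z\in u\}$.

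We use the following form of \v Sobot's definitions, see~\cite[Remarks~1.3 and~1.4]{DLMPR}.

\begin{definition}
Let $u,v\in\beta\Z$ and $w\in\beta\Z\setminus\{0\}$.
\begin{enumerate}
\item The set of \emph{multiples} of $w$ is $Z_w\coloneqq\{z\in\beta\Z: B\up\in z\text{ for all }B\in w\}$.
\item We write $u\equiv_wv$ iff $u\ominus v\in Z_w$, and $u\sequiv wv$ iff $\forall^wd\;\,d\Z\in u\ominus v$.
\end{enumerate}
\end{definition}

Nothing changes if $w$ is replaced by $-w$, so from now on $w\in\beta\N$. Then $w$ is self-divisible iff $D(w)\in w$. Put
\[
P_w\coloneqq\{p\in\PP:\phi_w(p)<\infty\},\qquad q_p\coloneqq p^{\phi_w(p)+1}\quad(p\in P_w).
\]
No $q_p\Z$ belongs to $w$, and $D(w)$ consists of the natural numbers divisible by no $q_p$. We will need two ideals of $\Zh$, namely
\[
I_w\coloneqq\{x:D(x)\in w\},\qquad H_w\coloneqq\{x:D(w)\subseteq D(x)\}=\prod_{p\in\PP}p^{\phi_w(p)}\Z_p.
\]
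Note that $H_w$ is closed, that $G_w=\Zh/H_w$, and that $u\sequiv wv$ iff $\pi(u)-\pi(v)\in I_w$.

\begin{definition}
We say that $u\in\beta\Z$ is \emph{attached} to $s\in\Zh$ (modulo $w$) iff for every $B\in w$ we have $\forall^um\;\,D(m-s)\cap B\ne\emptyset$.
\end{definition}

\begin{lemma}\label{lem:basic}
Let $u,v\in\beta\Z$ and $w\in\beta\N$.
\begin{enumerate}
\item\label{b:chain} We have $u\sequiv wv\IMP u\equiv_wv\IMP\pi(u)-\pi(v)\in H_w$. In particular $I_w\subseteq H_w$, and $\pi(u)=\pi(v)$ implies $u\equiv_wv$.
\item\label{b:sd} If $w$ is self-divisible, then $I_w=H_w$, so the three conditions in~\eqref{b:chain} are equivalent.
\item\label{b:dense} Every $x\in H_w$ with finitely many nonzero components lies in $I_w$. Hence $I_w$ is dense in $H_w$.
\item\label{b:gcd} For every $N\in\N$ we have $\forall^wd\;\gcd(d,N)\in D(w)$.
\item\label{b:att} If $u$ is attached to $\pi(v)$, then $u\equiv_wv$.
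\end{enumerate}
\end{lemma}
\begin{proof}
The first two points are contained in~\cite{Sob21,DLMPR}; we include the short argument. Let $z=u\ominus v$. If $D(z)\in w$, then each $B\in w$ has an element in $D(z)$, so $B\up\in z$. If $z\in Z_w$ and $n\in D(w)$, then taking $B=n\Z$ gives $n\in D(z)$. This proves~\eqref{b:chain}. If $D(w)\in w$, then $H_w\subseteq I_w$ by definition, whence~\eqref{b:sd}.

In~\eqref{b:dense}, the support $F$ of $x$ is a finite subset of $P_w$, and $D(x)\supseteq\N\setminus\bigcup_{p\in F}q_p\Z\in w$. For~\eqref{b:gcd}, there are finitely many positive $e\mid N$ with $e\notin D(w)$, and $e\Z\notin w$ for each of them. Finally, $d\mid m-\pi(v)$ implies $\forall^vn\;\,d\mid m-n$, which gives~\eqref{b:att}.
\end{proof}

A family $(A_\alpha)$ of subsets of a set is \emph{independent} iff $\bigcap_{\alpha\in F}A_\alpha\setminus\bigcup_{\alpha\in G}A_\alpha$ is infinite for all disjoint finite $F,G$. The following is classical, see~\cite[Theorem~7.6 and Lemma~7.7]{Jech}.

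\begin{fact}\label{fact:ind}
A countably infinite set carries an independent family of size $\cont$, and exactly $2^\cont$ nonprincipal ultrafilters.
\end{fact}

\section{A sieve with long gaps}\label{sec:sieve}
Throughout this section, $w\in\beta\N$ is \emph{not} self-divisible. In other words, $\bigcup_{p\in P_w}q_p\Z\in w$.

To show that $u\not\equiv_wv$, one has to find $B\in w$ such that $u\ominus v$ contains the complement of $B\up$. In~\cite[Corollary~2.6]{DLMPR} this complement is the set of squarefree integers, and the proof uses its positive density. We keep the idea of sifting by prime powers, but density is not available in general: if $w$ contains no set whose primes have a finite sum of reciprocals, then all such complements have upper Banach density $0$. What replaces it is the observation that the primes can be split into two sets, both with very long gaps, and that $w$ has to choose one of them.

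\begin{lemma}\label{lem:gaps}
For $L\in\N$, let $M(L)\coloneqq L!\prod_{p\in P_w,\,p\le L}q_p$. There are $P\subseteq P_w$ and natural numbers $(L_k)_{k\in\N}$ such that, writing $M_k\coloneqq M(L_k)$, the following hold.
\begin{enumerate}
\item\label{g:large} For every finite $F$ we have $\bigcup_{p\in P\setminus F}q_p\Z\in w$. In particular, $P$ is infinite.
\item\label{g:gap} For every $k$, the set $P$ misses the interval $(L_k,(2M_k)^3]$, and $L_{k+1}\ge(2M_k)^3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y_0=1$ and $Y_{j+1}=(2M(Y_j))^3$. For $i\in\{0,1\}$, let $P^i$ be the set of $p\in P_w$ that lie in some $(Y_j,Y_{j+1}]$ with $j\equiv i\pmod 2$. As $P_w=P^0\cup P^1$, there is $i$ with $\bigcup_{p\in P^i}q_p\Z\in w$. Take $P\coloneqq P^i$ and $L_k\coloneqq Y_{2k+1-i}$. Then~\eqref{g:gap} holds by construction, and~\eqref{g:large} holds because no $q_p\Z$ is in $w$.
\end{proof}

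Fix these data. The intervals of integers $J_k\coloneqq(M_k,2M_k]$ are pairwise disjoint. For $\xi\in\Zh$, let $n_k(\xi)$ be the element of $J_k$ which is congruent to $\xi$ modulo $M_k$.

\begin{definition}
For $x\in\Zh$, put $E(x)\coloneqq\{p\in P:q_p\mid x\}$. Let $f\in\Zh[X]$.
\begin{enumerate}
\item We call $f$ \emph{tame} iff $E(f(n))\subseteq[1,n^3]$ for all sufficiently large $n\in\N$.
\item We say that $u\in\beta\Z$ \emph{respects} $f$ iff $\forall^un\;\,E(f(n))=E(f(\pi(u)))$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:E}
Let $z\in\beta\Z$ and $x,\xi\in\Zh$.
\begin{enumerate}
\item\label{e:Z} If there is a finite $F$ such that $\forall^zn\;\,E(n)=F$, then $z\notin Z_w$.
\item\label{e:I} If $E(x)$ is finite, then $x\notin I_w$.
\item\label{e:approx} The sequence $n_k(\xi)$ converges to $\xi$ in $\Zh$. If $f$ is tame and $E(f(\xi))$ is finite, then $E(f(n_k(\xi)))=E(f(\xi))$ for all large $k$.
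\end{enumerate}
\end{lemma}
\begin{proof}
For finite $F$, the set $B=\bigcup_{p\in P\setminus F}q_p\Z$ is in $w$ and satisfies $B\up=B$. In~\eqref{e:Z} we have $B\notin z$. In~\eqref{e:I}, with $F=E(x)$, we have $B\cap D(x)=\emptyset$.

Convergence in~\eqref{e:approx} holds because $L_k!\mid M_k$. Let $n=n_k(\xi)$, with $k$ so large that $E(f(\xi))\subseteq[1,L_k]$ and $E(f(n))\subseteq[1,n^3]$, and let $p\in P$. If $p\le L_k$, then $q_p\mid M_k$, so $f(n)\equiv f(\xi)\pmod{q_p}$. If $p>L_k$, then $p>(2M_k)^3\ge n^3$, so $p$ belongs to neither $E(f(n))$ nor $E(f(\xi))$.
\end{proof}

Attachment will give us congruences, by Lemma~\ref{lem:basic}\eqref{b:att}, and respected polynomials will give us incongruences, by Lemma~\ref{lem:E}\eqref{e:Z}. The next result says that the two can be prescribed together.

\begin{proposition}\label{pr:sieve}
Let $\rho\in\Zh$, let $S\subseteq\rho+H_w$, and let $\mathcal F$ be a set of tame polynomials. Suppose that $E(f(s))$ is finite for all $f\in\mathcal F$ and $s\in S\cup\{\rho\}$. Then there are $2^\cont$ ultrafilters $u\in\beta\N\setminus\N$ with $\pi(u)=\rho$ which are attached to every $s\in S$ and respect every $f\in\mathcal F$.
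\end{proposition}
\begin{proof}
We need $u$ to contain, for all $N\in\N$, $s\in S$, $B\in w$ and $f\in\mathcal F$, the sets
\begin{equation}\label{eq:sets}\tag{$\dagger$}
\{n:N\mid n-\rho\},\qquad\{n:D(n-s)\cap B\ne\emptyset\},\qquad\{n:E(f(n))=E(f(\rho))\}.
\end{equation}
We claim that each finite intersection of these sets meets $J_k$ for all large $k$. Granting this, for every nonprincipal ultrafilter $t$ on $\N$ there is an ultrafilter containing the sets~\eqref{eq:sets} and all $\bigcup_{k\in K}J_k$ with $K\in t$. It is nonprincipal and determines $t$, so Fact~\ref{fact:ind} gives the conclusion.

To prove the claim, it is enough to consider one $N$, one $B\subseteq\N$, finitely many $s_1,\ldots,s_\ell\in S$, and a finite $\mathcal F_0\subseteq\mathcal F$. Put $s_0\coloneqq\rho$, let $F$ be the finite set $\bigcup_{f\in\mathcal F_0}\bigcup_{j=0}^\ell E(f(s_j))$, and let $d_0\coloneqq N\prod_{p\in F}q_p$. By Lemma~\ref{lem:basic}\eqref{b:gcd}, we may choose successively $d_1,\ldots,d_\ell\in B$ with $\gcd(d_j,d_0\cdots d_{j-1})\in D(w)$. For $i\ne j$, the number $\gcd(d_i,d_j)$ then lies in $D(w)$, and so divides $s_i-s_j\in H_w$.

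For each prime $p$, pick an index $j_p\in\{0,\ldots,\ell\}$ maximising $\nu_p(d_j)$, and define $\xi\in\Zh$ by $\xi(p)\coloneqq s_{j_p}(p)$. If $j\ne j_p$, then $p^{\nu_p(d_j)}$ divides $\gcd(d_j,d_{j_p})$, hence $s_{j_p}-s_j$. Therefore
\[
d_j\mid\xi-s_j\qquad(0\le j\le\ell).
\]
Moreover, $E(f(\xi))=E(f(\rho))$ for $f\in\mathcal F_0$. Indeed, $p\in E(f(\xi))$ iff $p\in E(f(s_{j_p}))$, so both sets are contained in $F$. If $p\in F$, then $q_p$ divides $d_0$ and, not being in $D(w)$, divides no other $d_j$. Thus $j_p=0$, and the two sets agree at $p$.

By Lemma~\ref{lem:E}\eqref{e:approx}, for all large $k$ the integer $n=n_k(\xi)\in J_k$ satisfies $d_j\mid n-s_j$ for $0\le j\le\ell$ and $E(f(n))=E(f(\rho))$ for $f\in\mathcal F_0$. This proves the claim.
\end{proof}

We now supply points and polynomials to which this applies. For a real $\theta\in[1,2]$, define $r_\theta\in H_w$ by
\[
r_\theta(p)\coloneqq\begin{cases}p^{\phi_w(p)}\lfloor\theta\sqrt p\rfloor,&\text{if }p\in P;\\0,&\text{otherwise},\end{cases}
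\]
and let $\Omega\coloneqq\{r_\theta:\theta\in[1,2]\}$.

\begin{lemma}\label{lem:omega}
The set $\Omega$ has cardinality $\cont$, and every $r\in\Omega$ has the following properties.
\begin{enumerate}
\item\label{o:diff} If $r'\in\Omega\setminus\{r\}$, then $E(r-r')$ is finite.
\item\label{o:fin} If $a,b\in\Z$ are not both zero, then $E(a+br)$ is finite.
\item\label{o:tame} Every nonzero polynomial of degree at most $1$ with coefficients in $\Z+\Z r$ is tame.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\theta\ne\theta'$, then $0<\lvert\lfloor\theta\sqrt p\rfloor-\lfloor\theta'\sqrt p\rfloor\rvert<p$ for all large $p$. This gives~\eqref{o:diff} and, as $P$ is infinite, $|\Omega|=\cont$.

For~\eqref{o:fin}, let $C=\max(|a|,|b|)\ge1$. We show that $E(a+br)\subseteq[1,9C^2]$. If $p\in P$ and $p>9C^2$, then $r(p)\ge\lfloor\sqrt p\rfloor\ge3C>|a|$, so the integer $a+br(p)$ is nonzero. Its absolute value is at most $3C\sqrt p\,p^{\phi_w(p)}<q_p$, so it is not divisible by $q_p$.

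If $f$ is as in~\eqref{o:tame} and $n$ is large, then $f(n)=a+br$ for integers $a,b=O(n)$ which are not both zero. By the bound just obtained, all elements of $E(f(n))$ are $O(n^2)$, hence eventually at most $n^3$.
\end{proof}

\section{Congruences that are not symmetric}\label{sec:sym}
In this section we solve~\cite[Problem~7.1]{DLMPR}. A single pair of ultrafilters will refute symmetry and all four kinds of invariance under $\oplus$ and $\odot$.

\begin{proposition}\label{pr:pair}
Let $w\in\beta\N$ be non-self-divisible. There are $t,u\in\beta\N\setminus\N$, with $\pi(t)=1$, satisfying the following.
\begin{enumerate}
\item\label{p:yes} We have $u\equiv_wt$, $u\equiv_w1$ and $1\equiv_wu$.
\item\label{p:no} We have $t\not\equiv_wu$, and also
\[
t\oplus u\not\equiv_wt\oplus1,\qquad1\oplus t\not\equiv_wu\oplus t,\qquad t\odot u\not\equiv_wt\odot1,\qquad1\odot t\not\equiv_wu\odot t.
\]
\item\label{p:closed} The set $\{v\in\beta\N:t\equiv_wv\}$ is not closed.
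\end{enumerate}
\end{proposition}
\begin{proof}
Fix $r\in\Omega$ and put $\rho\coloneqq1+r$. Let $\mathcal F$ be the set of $f\in\Z[X]$ of degree at most $1$ with $f(1)\ne0$. By Lemma~\ref{lem:omega}, each $f\in\mathcal F$ is tame, and $E(f(1))$ and $E(f(\rho))$ are finite. Proposition~\ref{pr:sieve}, with $S=\{1\}$, yields $u\in\beta\N\setminus\N$ with $\pi(u)=\rho$ which is attached to $1$ and respects every element of $\mathcal F$.

The polynomials $X-\rho$, $X+\rho-2$ and $\rho X-1$ are tame too, and their value at $1$ is $\pm r$. A second application, with $S=\emptyset$, yields $t\in\beta\N\setminus\N$ with $\pi(t)=1$ which respects these three polynomials and every element of $\mathcal F$.

Lemma~\ref{lem:basic}\eqref{b:att} gives $u\equiv_wt$ and $u\equiv_w1$. Since $1\ominus u=-(u\ominus1)$ and $Z_w=-Z_w$, we also have $1\equiv_wu$, proving~\eqref{p:yes}.

For~\eqref{p:no}, we have to show that none of the ultrafilters $z$ below lies in $Z_w$. In each row, $A\in z$ iff $\forall^ta\,\forall^ub\,\forall^tc\;\,g(a,b,c)\in A$.
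\[
\begin{array}{lllll}
\toprule
z&g(a,b,c)&g(a,b,1)&g(a,\rho,1)&g(1,\rho,1)\\
\midrule
t\ominus u&a-b&a-b&a-\rho&-r\\
(t\oplus u)\ominus(t\oplus1)&a+b-c-1&a+b-2&a+\rho-2&r\\
(1\oplus t)\ominus(u\oplus t)&1+a-b-c&a-b&a-\rho&-r\\
(t\odot u)\ominus(t\odot1)&ab-c&ab-1&a\rho-1&r\\
(1\odot t)\ominus(u\odot t)&a-bc&a-b&a-\rho&-r\\
\bottomrule
\end{array}
\]
As $t$ and $u$ are nonprincipal, we may restrict to $1<a<b$. Then $g(a,b,1)\ne0$ and $g(a,1,1)=a-1\ne0$, so $g(a,b,X)$ and $g(a,X,1)$ belong to $\mathcal F$. Using in turn that $t$ respects $g(a,b,X)$, that $u$ respects $g(a,X,1)$, and that $t$ respects $g(X,\rho,1)$, we obtain
\[
\forall^ta\,\forall^ub\,\forall^tc\quad E(g(a,b,c))=E(g(a,b,1))=E(g(a,\rho,1))=E(g(1,\rho,1))=E(r).
\]
Since $E(r)$ is finite, $z\notin Z_w$ by Lemma~\ref{lem:E}\eqref{e:Z}.

For~\eqref{p:closed}, let $\rho_k\in\Zh$ agree with $\rho$ at the primes $p\le k$ and with $1$ at the others. If $f\in\mathcal F$, then
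\[
E(f(\rho_k))=\bigl(E(f(\rho))\cap[1,k]\bigr)\cup\bigl(E(f(1))\setminus[1,k]\bigr)
\]
is finite, and equals $E(f(\rho))$ for large $k$. By Proposition~\ref{pr:sieve} there are $u_k\in\beta\N\setminus\N$ with $\pi(u_k)=\rho_k$ respecting every element of $\mathcal F$. We have $1-\rho_k\in I_w$ by Lemma~\ref{lem:basic}\eqref{b:dense}, so $t\equiv_wu_k$. Let $u'\in\beta\N\setminus\N$ be a cluster point of the sequence $(u_k)$. Then $\pi(u')=\rho$, and $u'$ respects each $f\in\mathcal F$, because $\{n:E(f(n))=E(f(\rho))\}\in u_k$ for all large $k$. These are the only properties of $u$ used in the proof of~\eqref{p:no}, hence $t\not\equiv_wu'$.
\end{proof}

Let $\star$ be $\oplus$ or $\odot$. We call $\equiv_w$ \emph{left invariant} under $\star$ iff $u\equiv_wv$ implies $t\star u\equiv_wt\star v$ for all $t,u,v\in\beta\Z$, and define \emph{right invariance} analogously.

\begin{theorem}\label{thm:sym}
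For $w\in\beta\N$, the following are equivalent.
\begin{enumerate}
\item\label{s:sd} The ultrafilter $w$ is self-divisible.
\item\label{s:sym} The relation $\equiv_w$ is symmetric.
\item\label{s:inv} The relation $\equiv_w$ is left or right invariant under $\oplus$ or under $\odot$.
\item\label{s:closed} The relation $\equiv_w$ is closed in $\beta\Z\times\beta\Z$.
\item\label{s:semi} The set $Z_w$ is closed under $\oplus$.
\item\label{s:sat} We have $Z_w=\pi^{-1}(\pi(Z_w))$.
\end{enumerate}
If they hold, then $\equiv_w$ has all four invariance properties in~\eqref{s:inv}.
\end{theorem}
\begin{proof}
Assume~\eqref{s:sd}. By Lemma~\ref{lem:basic}\eqref{b:sd}, the relation $\equiv_w$ is the preimage under $\pi$ of congruence modulo the closed ideal $H_w$, and $Z_w=\pi^{-1}(H_w)$. All the other statements follow.

Assume that~\eqref{s:sd} fails, and take $t,u$ from Proposition~\ref{pr:pair}, which directly refutes~\eqref{s:sym}, \eqref{s:inv} and~\eqref{s:closed}. Both $t\ominus1$ and $1\ominus u$ are in $Z_w$, the former because $\pi(t)=1$. Their sum $t\ominus u$ is not, so~\eqref{s:semi} fails. Since $\pi(t\ominus u)=\pi(1\ominus u)$, so does~\eqref{s:sat}.
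\end{proof}

\begin{corollary}
Whenever $\equiv_w$ is symmetric, it is transitive.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm:sym} with Lemma~\ref{lem:basic}\eqref{b:sd}.
\end{proof}

\begin{remark}
The conjunction of~\eqref{s:semi} and~\eqref{s:sat} was known to characterise self-divisibility~\cite[Theorem~6.7(11)]{DLMPR}; what is new is that either half suffices. Note also that the witnesses in Proposition~\ref{pr:pair} lie in $\beta\N$. Hence~\eqref{s:sd} to~\eqref{s:closed} remain equivalent in the original setting of~\cite{Sob21}, where $\equiv_w$ is a relation on $\beta\N$.
\end{remark}

\section{Universality}\label{sec:univ}
Symmetry and transitivity forbid certain configurations on two and three points. We now show that, in the absence of self-divisibility, no reflexive configuration on at most $\cont$ points is forbidden.

\begin{definition}
Let $R$ be a binary relation on a set $V$.
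\begin{enumerate}
\item We say that $R$ \emph{embeds} in $\equiv_w$ iff there is an injection $x\mapsto u_x$ from $V$ to $\beta\Z$ such that $x\mathrel Ry\IFF u_x\equiv_wu_y$.
\item The \emph{columns} of $R$ are the sets $R^y\coloneqq\{x\in V:x\mathrel Ry\}$, for $y\in V$.
\item A \emph{clique} is a set $K\subseteq V$ with $K\times K\subseteq R$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{pr:embed}
Let $w\in\beta\N$ be non-self-divisible, and let $R$ be a reflexive relation on $V$. If $|V|\le2^\cont$ and $R$ has at most $\cont$ distinct columns, then $R$ embeds in $\equiv_w$, with image in $\beta\N\setminus\N$.
\end{proposition}
\begin{proof}
Choose $s_y\in\Omega$, for $y\in V$, in such a way that $s_y=s_z$ iff $R^y=R^z$. Given $x\in V$, put
\[
S_x\coloneqq\{s_y:x\in R^y\},\qquad\mathcal F_x\coloneqq\{X-s_z:x\notin R^z\}\cup\{m-X:m\in\N\}.
\]
By reflexivity $s_x\in S_x$. If $x\in R^y$ and $x\notin R^z$, then $s_y\ne s_z$. So, by Lemma~\ref{lem:omega}, Proposition~\ref{pr:sieve} applies to $s_x$, $S_x$ and $\mathcal F_x$. It provides $2^\cont$ candidates for $u_x$, and by transfinite recursion of length $|V|$ we may choose the $u_x$ pairwise distinct.

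If $x\in R^y$, then $u_x$ is attached to $s_y=\pi(u_y)$, so $u_x\equiv_wu_y$. If $x\notin R^y$, then $s_x\ne s_y$ and
\[
\forall^{u_x}m\,\forall^{u_y}n\quad E(m-n)=E(m-s_y)=E(s_x-s_y).
\]
The last set is finite, so $u_x\not\equiv_wu_y$ by Lemma~\ref{lem:E}\eqref{e:Z}.
\end{proof}

\begin{theorem}\label{thm:dich}
For $w\in\beta\N$, exactly one of the following holds.
\begin{enumerate}
\item The ultrafilter $w$ is self-divisible.
\item Every reflexive relation on at most $\cont$ points embeds in $\equiv_w$.
\end{enumerate}
For no $w$ does the equality relation on $\cont^+$ points embed in $\equiv_w$.
\end{theorem}
\begin{proof}
If $w$ is self-divisible, then only equivalence relations embed in $\equiv_w$. Otherwise Proposition~\ref{pr:embed} applies. The last assertion holds because the $\cont$ fibres of $\pi$ are cliques of $\equiv_w$.
\end{proof}

\begin{corollary}
Let $\sigma$ be a universal sentence about one binary relation which is true of all equivalence relations, but not of all reflexive relations. Then $\equiv_w$ satisfies $\sigma$ if and only if $w$ is self-divisible.
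\end{corollary}
\begin{proof}
Some finite reflexive relation violates $\sigma$, and so does any relation in which it embeds.
\end{proof}

For larger relations the answer depends on $w$, and we determine both extremes. At the lower one, the hypothesis on columns in Proposition~\ref{pr:embed} is necessary.

\begin{example}\label{eg:few}
Let $p_k$ be the $k$-th odd prime, and let $w$ be a nonprincipal ultrafilter containing $C\coloneqq\{2^kp_k:k\in\N\}$. Then $w$ is not self-divisible, and $\equiv_w$ has at most $\cont$ columns.
\end{example}
\begin{proof}
The set $D(w)$ consists of powers of $2$, so it misses $C$. Fix $s\in\Zh$ and $v\in\pi^{-1}(s)$. Let $m\in\Z$ be different from $s(2)$, so that $e\coloneqq\nu_2(m-s)$ is finite and $\forall^vn\;\,\nu_2(m-n)=e$. Suppose that $B\subseteq C$ and $\forall^vn\;\,m-n\in B\up$. Only finitely many $d\in B$ have $\nu_2(d)\le e$, so one of them satisfies $\forall^vn\;\,d\mid m-n$, that is, $d\mid m-s$.

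It follows that, unless $s(2)\in\Z$ and $u$ is the principal ultrafilter on it, $u\equiv_wv$ implies that $u$ is attached to $s$. The converse is Lemma~\ref{lem:basic}\eqref{b:att}. Hence each fibre of $\pi$ contributes at most two columns.
\end{proof}

\begin{theorem}\label{thm:every}
A relation on a set $V$ embeds in $\equiv_w$ for every non-self-divisible $w$ if and only if it is reflexive, it has at most $\cont$ columns, and $|V|\le2^\cont$.
\end{theorem}
\begin{proof}
Sufficiency is Proposition~\ref{pr:embed}. The three conditions hold for the relation $\equiv_w$ of Example~\ref{eg:few} and pass to its restrictions, so they are necessary.
\end{proof}

The upper extreme is also attained by a single ultrafilter. We obtain it by adapting Isbell's use of independent families to construct an ultrafilter of maximal cofinal type~\cite{Isb}.

\begin{theorem}\label{thm:some}
There is $w\in\beta\N$ such that the following are equivalent for every relation $R$ on a set $V$.
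\begin{enumerate}
\item\label{u:w} The relation $R$ embeds in $\equiv_w$.
\item\label{u:some} The relation $R$ embeds in $\equiv_{w'}$ for some $w'\in\beta\N$.
\item\label{u:comb} We have $|V|\le2^\cont$, the set $V$ is a union of at most $\cont$ cliques, and there is a family $(C_\alpha)_{\alpha<\cont}$ of subsets of $V$ such that each column of $R$ is the intersection of a subfamily.
\end{enumerate}
\end{theorem}
\begin{proof}
Whatever $w$ is, \eqref{u:w} implies~\eqref{u:some}. For $\eqref{u:some}\IMP\eqref{u:comb}$, it is enough to treat $\equiv_{w'}$ itself. The fibres of $\pi$ are cliques. The column of $v$ consists of the $u$ that contain $\{m:\forall^vn\;\,m-n\in B\up\}$ for all $B\in w'$, so the clopen subsets of $\beta\Z$ serve as the $C_\alpha$.

We now construct $w$. Every nonprincipal ultrafilter containing $\PP$ is non-self-divisible and has $q_p=p$ for all primes $p$. Apply Lemma~\ref{lem:gaps} to one of them. The resulting $P$ and $(L_k)$ satisfy that lemma for every nonprincipal ultrafilter containing $P$, and we use them to define $E$, $J_k$ and $\Omega$.

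Fix an independent family $(Q_\alpha)_{\alpha<\cont}$ on $P$. Call $B\subseteq P$ \emph{small} iff, for every finite $F\subseteq\cont$, finitely many $Q_\alpha$ with $\alpha\notin F$ cover all but finitely many points of $B$. The small sets form an ideal, which contains the finite sets and, by independence, no finite intersection of the $Q_\alpha$. Let $w$ be an ultrafilter containing every $Q_\alpha$ and no small set. For $B\in w$ with $B\subseteq P$, fix a finite $F_B\subseteq\cont$ witnessing that $B$ is not small.

Assume~\eqref{u:comb}. Since $|V|\le2^\cont$, after adding $\cont$ sets we may suppose that the $C_\alpha$ separate the points of $V$. Using the cliques, choose $s_y\in\Omega$, for $y\in V$, so that $s_x=s_y$ implies $x\mathrel Ry$. Fix an independent family $(K_\alpha)_{\alpha<\cont}$ on $\N$, and for $y\in V$ and $m\in\N$ put
\[
T_\alpha\coloneqq\bigcup_{k\in K_\alpha}J_k,\qquad A(y,m)\coloneqq\{\alpha<\cont:R^y\subseteq C_\alpha\text{ and }m\notin T_\alpha\}.
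\]
We claim that, for each $y\in V$, there is $u_y\in\beta\N$ such that
\begin{itemize}
\item[(a)] for all $\alpha<\cont$, we have $T_\alpha\in u_y$ iff $y\in C_\alpha$;
\item[(b)] if $s\in\Omega\setminus\{s_y\}$, then $\forall^{u_y}n\;\,E(n-s)=E(s_y-s)$;
\item[(c)] if $m\in\N$ and $\alpha\in A(y,m)$, then $\forall^{u_y}n\;\,E(m-n)\cap Q_\alpha\subseteq E(m-s_y)$;
\item[(d)] if $m\in\N$, $P\supseteq B\in w$ and $F_B\cap A(y,m)=\emptyset$, then $\forall^{u_y}n\;\,E(m-n)\cap B\ne\emptyset$.
\end{itemize}

To check the finite intersection property, select finitely many instances of (b), (c) and~(d). Let $(m,B)$ be a selected instance of (d). If $(m,\alpha)$ is a selected instance of (c) with the same $m$, then $\alpha\notin F_B$. So $B$ has infinitely many elements outside all of these $Q_\alpha$. Pick one such element $p_{m,B}$, larger than every selected value of $m$, and outside the finite sets $E(s_y-s)$ and $E(m-s)$ for all selected $s$. We may take the $p_{m,B}$ pairwise distinct. Let $\xi\in\Zh$ have component $m$ at each $p_{m,B}$, and agree with $s_y$ at all other primes.

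The selected conditions hold with $\xi$ in place of $n$. For (b) and (d), this is immediate from the choice of the $p_{m,B}$. For (c), a prime in $E(m-\xi)\setminus E(m-s_y)$ must be some $p_{m',B}$ dividing $m-m'$. Its size forces $m'=m$, so it is not in $Q_\alpha$. All the sets $E(\xi-s)$ and $E(m-\xi)$ involved are finite, and the polynomials $X-s$ and $m-X$ are tame. By Lemma~\ref{lem:E}\eqref{e:approx}, the selected conditions therefore hold for $n=n_k(\xi)$ whenever $k$ is large. By independence of the $K_\alpha$, we can choose such a $k$ that also meets finitely many given instances of (a). This proves the claim.

The map $y\mapsto u_y$ is injective by (a). Suppose $x\in R^y$, and let $P\supseteq B\in w$. If $\alpha\in F_B$ and $R^y\subseteq C_\alpha$, then $T_\alpha\in u_x$ by (a). Hence $\forall^{u_x}m\;\,F_B\cap A(y,m)=\emptyset$, and (d) gives $B\up\in u_x\ominus u_y$. Thus $u_x\equiv_wu_y$.

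Suppose instead $x\notin R^y$. Then $s_x\ne s_y$, and there is $\alpha$ with $R^y\subseteq C_\alpha$ and $x\notin C_\alpha$. By (a) we have $\forall^{u_x}m\;\,\alpha\in A(y,m)$. Now (c) for $u_y$ and (b) for $u_x$ give
\[
\forall^{u_x}m\,\forall^{u_y}n\quad E(m-n)\cap Q_\alpha\subseteq E(m-s_y)=E(s_x-s_y).
\]
The set $B=Q_\alpha\setminus E(s_x-s_y)$ is in $w$, and $B\up\notin u_x\ominus u_y$. So $u_x\not\equiv_wu_y$, and~\eqref{u:w} holds.
\end{proof}

\section{The quotients}\label{sec:quot}
Although $\equiv_w$ can be very far from transitive, composing it with itself always produces an equivalence relation. This gives $G_w$ a meaning for every $w$.

\begin{proposition}
Let $w\in\beta\N$ and $u,v\in\beta\Z$. There is $t$ with $u\equiv_wt\equiv_wv$ if and only if $\pi(u)-\pi(v)\in H_w$. Consequently, the quotient of $(\beta\Z,\oplus)$ by the equivalence relation generated by $\equiv_w$ is $G_w$.
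\end{proposition}
\begin{proof}
Necessity follows from Lemma~\ref{lem:basic}\eqref{b:chain}. Conversely, if $w$ is self-divisible we may take $t=u$. If it is not, Proposition~\ref{pr:sieve} with $\mathcal F=\emptyset$ gives $t$ attached to $\pi(v)$ with $\pi(t)=\pi(u)$.
\end{proof}

We turn to the strong congruence. As in~\cite[Remark~6.1]{DLMPR}, the map $\pi$ identifies $\beta\Z/\mathord{\sequiv w}$ with $\Zh/I_w$, both as a ring and as a space with the quotient topology. The first case below is due to~\cite{DLMPR}. The second relies on the standard argument showing that $\prod_p\Z_p/\bigoplus_p\Z_p$ is a rational vector space.

\begin{theorem}\label{thm:quot}
Let $w\in\beta\N$, and give $\mathbb R$ the indiscrete topology. As topological groups,
\[
(\beta\Z,\oplus)/\mathord{\sequiv w}\cong\begin{cases}G_w,&\text{if $w$ is self-divisible};\\G_w\times\mathbb R,&\text{otherwise}.\end{cases}
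\]
In particular, $w$ is self-divisible if and only if the quotient has no nonzero divisible subgroup.
\end{theorem}
\begin{proof}
If $w$ is self-divisible, then $I_w=H_w$. Suppose it is not, and let $K\coloneqq H_w/I_w$ be the kernel of the projection $\sigma\colon\Zh/I_w\to G_w$.

Given $n\in\N$, let $e\in\Zh$ have component $1/n$ at the primes not dividing $n$, and $0$ at the others. For $x\in H_w$, the element $x-nex$ of $H_w$ has finitely many nonzero components, so it lies in $I_w$ by Lemma~\ref{lem:basic}\eqref{b:dense}. Thus multiplication by $e$ inverts multiplication by $n$ on $K$, and $K$ is a $\mathbb Q$-vector space. By Lemmas~\ref{lem:omega}\eqref{o:diff} and~\ref{lem:E}\eqref{e:I}, the elements of $\Omega$ are pairwise incongruent modulo $I_w$. So $|K|=\cont$, and $K\cong\mathbb R$ as an abstract group.

A divisible subgroup of an abelian group is a direct summand, so there is a homomorphism $\tau\colon\Zh/I_w\to K$ which is the identity on $K$. Then $(\sigma,\tau)$ is a group isomorphism onto $G_w\times K$. Since $I_w$ is dense in $H_w$, a closed subset of $\Zh$ invariant under translation by $I_w$ is invariant under translation by $H_w$. In other words, the closed subsets of $\Zh/I_w$ are exactly the preimages under $\sigma$ of those of $G_w$. Hence $(\sigma,\tau)$ is a homeomorphism when $K$ is indiscrete.

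Finally, a divisible subgroup of $G_w$ is contained in $\bigcap_{n\in\N}nG_w=\{0\}$.
\end{proof}

\begin{corollary}
The groups $(\beta\Z,\oplus)/\mathord{\sequiv w}$ and $(\beta\Z,\oplus)/\mathord{\sequiv{w'}}$ are isomorphic if and only if $D(w)=D(w')$ and either both or neither of $w,w'$ are self-divisible.
\end{corollary}
\begin{proof}
The largest divisible subgroup detects self-divisibility, and factoring it out leaves $G_w$. This group determines $\phi_w$, because $G_w/p^kG_w$ has order $p^{\min(k,\phi_w(p))}$. The converse is immediate from Theorem~\ref{thm:quot}.
\end{proof}

We can also say which rings arise.

\begin{proposition}
Every ideal of $\Zh$ equals $I_w$ for some $w\in\beta\N$. Hence the rings $(\beta\Z,\oplus,\odot)/\mathord{\sequiv w}$ are exactly the quotient rings of $\Zh$.
\end{proposition}
\begin{proof}
Given an ideal $I$, we need the family $\{D(x):x\in I\}\cup\{\N\setminus D(y):y\notin I\}$ to have the finite intersection property. Take $x_1,\ldots,x_k\in I$ and $y_1,\ldots,y_\ell\notin I$. For each $p$, let $x(p)$ be an element of least valuation among the $x_i(p)$. Then $x$ is a combination of the $x_i$ with idempotent coefficients, so $x\in I$, and $D(x)=\bigcap_iD(x_i)$. As $y_j\notin x\Zh$, some prime power $n_j$ divides $x$ but not $y_j$. The least common multiple of the $n_j$ is in $D(x)$ and in no $D(y_j)$.
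\end{proof}

\section{Final remarks and an open problem}\label{sec:final}
Compare the relations $\equiv_w$, for non-self-divisible $w$, by embeddability. Theorem~\ref{thm:dich} says that they cannot be told apart by their restrictions to at most $\cont$ points. There is a least one, given by Example~\ref{eg:few}, and a greatest one, given by Theorem~\ref{thm:some}.

The greatest does not embed in the least. Indeed, on the disjoint union $V$ of $\mathbb R$ and its power set, let $R$ consist of all pairs except the $(x,Y)$ with $Y\subseteq\mathbb R$ and $x\in\mathbb R\setminus Y$. Then $V$ is a union of two cliques, and each column is an intersection of sets $V\setminus\{x\}$ with $x\in\mathbb R$, yet there are $2^\cont$ columns. We have not determined what lies between the two extremes.

\begin{problem}
For which $w$ does $\equiv_w$ have at most $\cont$ columns? Is there a $w$ for which it has more than $\cont$ columns, while some $\equiv_{w'}$ fails to embed in it?
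\end{problem}

\end{document}
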